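# Spin-Dependent Photocurrents in Ferromagnet-Semiconductor Heterostructures: Exact Limits and Magneto-optical Background

Claude

*Autonomous unpublished manuscript*

Abstract

The photocurrent carried by optically oriented electrons from a semiconductor into ferromagnetic contacts is analyzed for devices of arbitrary geometry. For electrons with polarization $P_0$, and contacts with polarization at most $P$ and transmission at most $t$, reversing the spin changes the collection probability by at most $2P_0P/[2-t(1-P)]$, whether the transport is ballistic or diffusive. For tunnel contacts, the limit is also obtained in closed form for any spin lifetime. Both limits are attained. For small $P$ and slow relaxation, the tunneling limit is twice the optimum of a conventional spin photodiode. In a diode with two interleaved contacts and a buried absorber, the magneto-optical contribution to a cross ratio of photocurrents is exponentially small for every pattern of absorption, while the spin signal approaches the tunneling limit. A model diode with $P=0.4$ has a signal of at least $0.29P_0$ and a worst-case background below $10^{-6}$. The results are analytical, and effects outside the model are discussed.

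PACS Numbers: 85.75.-d, 72.25.Fe, 72.25.Mk, 73.40.-c

A persistent difficulty in semiconductor spintronics is to read the spin of a photoelectron electrically. Isakovic *et al.*[1] pumped ferromagnet/GaAs Schottky diodes with circularly polarized light and found helicity-dependent photocurrents of order 1% above the gap and up to 10% at a quantum well resonance. They could not establish how much of this was spin transport. Above the gap the dichroism of the film was comparable to the signal, at resonance a nonmagnetic control gave a residual signal, and in side pumping an optical origin remained possible. Later work showed that a single contact gives a spin signal only if extraction competes with recombination.[2-6] The spin contribution has been identified from its dependence on bias and temperature,[4] from the inverted Hanle effect,[5] or by choosing a ferromagnet with negligible dichroism.[6] Dery, Cywiński, and Sham[7] proposed dividing the photocurrent between two antiparallel contacts, and found numerically that diffusion between them can offset uneven illumination. Each of these analyses concerns a particular structure. To our knowledge, they leave open how large the spin signal can be made by any change of design, and whether the background can be bounded without knowing the optics.

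We answer both questions in this paper. The devices considered are defined by three assumptions. (i) The photoelectrons are independent, and an electron that enters a contact does not return, as in a weakly pumped diode under reverse bias. (ii) The orbital motion and recombination in the semiconductor are semiclassical and independent of spin. They are otherwise arbitrary, so that ballistic flight, diffusion, cooling, trapping, and time-dependent gates are all allowed. The spin may precess and relax in any way. (iii) At each encounter with a ferromagnet, the electron is absorbed or reflected. The two spin eigenvalues of the absorption probability are at most $t$, and their difference is at most $P$ times their sum, with $0<P<1$. The eigenvalues and the magnetization direction may change between encounters. Reflection may alter the spin, but the outgoing orbital state does not depend on it. Tunneling rates and diffusive boundary conditions correspond to many encounters with $t\to0$.

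Any rule based on where and when an electron is collected may be used to decide whether it is counted. Let $\eta^\pm$ be the probability of being counted for initial polarization $\pm P_0$, with the same orbital distribution in both cases. We call $C=\eta^+-\eta^-$ the contrast. It is the spin-dependent part of the photocurrent per photoelectron. Since probabilities are linear in the initial density matrix, $C$ is proportional to $P_0$, and we set $P_0=1$ in the proofs. By (ii) and (iii), we may draw in advance the itinerary that the electron would follow if it were always reflected, ending perhaps in recombination or in a nonmagnetic contact. The distribution of itineraries is independent of spin, so it suffices to bound $C$ for each one. We work backward from the end, in the spirit of the adjoint method for collection probabilities.[8] An infinite itinerary is treated by ignoring collection after a cutoff and then removing the cutoff.

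The first result involves the extreme transmissions $T_\uparrow=t$ and $T_\downarrow=t(1-P)/(1+P)$, with $R_{\uparrow,\downarrow}=1-T_{\uparrow,\downarrow}$ and $\rho=R_\uparrow R_\downarrow$. For every device,

$$C\le P_0\,\frac{T_\uparrow-T_\downarrow}{1-\rho}=\frac{2P_0P}{2-t(1-P)}.\tag{1}$$

Equality holds for an electron that bounces without loss or spin relaxation between two oppositely magnetized films, only one of which is counted.

To prove Eq. (1), let $T_n^\pm$ be the probability of absorption at the $n$th encounter, given survival until then, for the two initial spins. Whatever has happened to the spin, both numbers lie between the eigenvalues for that encounter. The pair $(T_n^+,T_n^-)$ therefore lies in the quadrilateral $Q$ with corners $(0,0)$, $(T_\uparrow,T_\downarrow)$, $(t,t)$, and $(T_\downarrow,T_\uparrow)$. The conditional probabilities of being counted obey

$$\eta_n^\pm=T_n^\pm f_n+(1-T_n^\pm)\,\eta_{n+1}^\pm,\tag{2}$$

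where $f_n=1$ if absorption at this encounter is counted and $f_n=0$ otherwise. The recursion starts from $(0,0)$ or $(1,1)$. Two of the possible steps are

$$\mathcal A(x,y)=(T_\uparrow+R_\uparrow x,\;T_\downarrow+R_\downarrow y),\qquad \mathcal B(x,y)=(R_\downarrow x,\;R_\uparrow y).$$

Put $p=(T_\uparrow,T_\downarrow)/(1-\rho)$ and $p'=\mathcal Bp$. Then $\mathcal Ap'=p$, and for any point $\xi$,

$$\mathcal{AB}\,\xi=(1-\rho)p+\rho\,\xi,\qquad \mathcal{BA}\,\xi=(1-\rho)p'+\rho\,\xi.\tag{3}$$

Let $H$ be the closed convex hull of the points $\mathcal A^np'$ and $\mathcal B^np$ with $n\ge0$. It contains their limits $(1,1)$ and $(0,0)$. Equation (3) shows that $\mathcal B\mathcal A^np'$ and $\mathcal A\mathcal B^np$ belong to $H$ for $n\ge1$. For $n=0$ they equal $\mathcal B^2p$ and $\mathcal A^2p'$. Hence both maps send $H$ into itself.

Now enlarge $H$ to the set $K$ of points in the unit square obtained from it by lowering $x$ and raising $y$. This set is convex and is also preserved by $\mathcal A$ and $\mathcal B$. Each remaining choice of $f_n$ and of a corner of $Q$ does one of three things: it leaves the point fixed, it moves the point toward $(0,0)$ or $(1,1)$, or it gives a lower $x$ and higher $y$ than $\mathcal A$ or $\mathcal B$ would. Since Eq. (2) is affine in $(T_n^+,T_n^-)$, every allowed step preserves $K$. At both $\mathcal A^np'$ and $\mathcal B^np$, the difference $x-y$ equals

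$$C_n=\frac{T_\uparrow R_\downarrow^n-T_\downarrow R_\uparrow^n}{1-\rho},\qquad C_{n+1}-C_n=\frac{T_\uparrow T_\downarrow(R_\uparrow^n-R_\downarrow^n)}{1-\rho}\le0.\tag{4}$$

Thus $x-y\le C_0$ throughout $K$, which is Eq. (1). The bouncing electron realizes $p$ or $p'$, according to which film it meets first, and both have contrast $C_0$.

Reference 1 argued that a spin signal requires partly ballistic transport, but could not quantify this. Equation (1) shows that contrasts approaching $P_0P$ are possible with arbitrarily opaque contacts, whereas a larger contrast requires $t\ge2(1-P_0P/C)/(1-P)$. A diode with only one terminal is further restricted by the need for loss. Let $\bar\eta$ be the spin-averaged probability that an electron which has reached the metal is eventually collected. The two pure-spin values cannot exceed one, so the spin part of $|I^+-I^-|/(I^++I^-)$ is at most $P_0(1-\bar\eta)/\bar\eta$, where $I^\pm$ are the photocurrents for the two helicities. A peak-to-peak spin signal of 10% therefore requires the loss of at least one in 21 of the electrons that have already reached the interface.

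The quadrilateral $Q$ also limits the signal-to-noise ratio. Let $p_k^\pm$ be the probabilities of all distinguishable outcomes, including no collection, and let $\bar p_k$ be their mean. The squared signal-to-noise ratio per photoelectron is the Fisher information $F=\sum_k(p_k^+-\bar p_k)^2/\bar p_k$. Put $\chi=\sqrt{T_\uparrow T_\downarrow}/(1-\sqrt\rho)$, which is at most one. The concave function $\sqrt{T^+T^-}+\chi\sqrt{(1-T^+)(1-T^-)}$ is at least $\chi$ at the corners of $Q$, and hence throughout $Q$. Backward induction then bounds the Bhattacharyya overlap[9] on each itinerary by $\sum_k\sqrt{p_k^+p_k^-}\ge\chi$. Merging outcomes or itineraries can only increase this sum. The Cauchy-Schwarz inequality gives $F=1-\sum_kp_k^+p_k^-/\bar p_k\le1-\chi^2$. Restoring $P_0$, we have

$$F\le P_0^2(1-\chi^2)\;\longrightarrow\;P_0^2P^2\qquad(t\to0).\tag{5}$$

The bouncing electron reaches this value as $t\to0$, so no time-resolved or many-terminal readout with tunnel contacts can improve on it.

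In practice the spin relaxes while the electron waits to tunnel. Suppose that the total spin-averaged tunneling rate never exceeds $\Gamma$, and that every spin component relaxes toward zero at a rate of at least $1/\tau_s$. Precession remains arbitrary. With $\gamma=1/\Gamma\tau_s$ and $g=1+\gamma$, the exact limit is

$$C\le P_0\max\left\{\frac Pg,\;v_*\right\},\qquad v_*=\frac{2P}{\lambda_+}\left(\frac{\lambda_-}{\lambda_+}\right)^{\lambda_-/(\lambda_+-\lambda_-)},\tag{6}$$

where $\lambda_\pm=1+\gamma/2\pm\sqrt{\gamma^2/4+P^2}$. The first term is the maximum for $\gamma\le1-P^2$, and the second for $\gamma\ge1$. The first is attained by two antiparallel contacts that drain a common well, which is the well-mixed limit of the device of Ref. 7. The second is attained by exposing the electron to one contact for a fixed time and then discarding it, as in tunnel-rate-selective readout of quantum dots.[10] These two schemes are known. The content of Eq. (6) is that no other arrangement does better.

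For the proof, assign a score $f=+1$ to a counted electron and $f=-1$ to any other. On a fixed itinerary, the expected score is an operator $u+\mathbf v\cdot\boldsymbol\sigma$ acting on the present spin. With $v=|\mathbf v|$, we have $|u|+v\le1$, and $C$ is at most the value of $v$ at the moment of creation. Let $s$ be the time remaining, in units of $1/\Gamma$. A contact with rate operator $\hat\Gamma$ changes the score operator at the rate $f\hat\Gamma-\frac12\{\hat\Gamma,u+\mathbf v\cdot\boldsymbol\sigma\}$. Precession does not affect $v$, and so

$$\frac{du}{ds}=\omega(f-u-P\mu v),\qquad\frac{dv}{ds}=\omega[P\mu(f-u)-v]-\gamma'v.\tag{7}$$

Here $0\le\omega\le1$ is the scaled tunneling rate, $P\mu$ with $|\mu|\le1$ is the projection of the contact polarization on $\mathbf v$, and $\gamma'\ge\gamma$. Simultaneous contacts give a sum of such terms with total $\omega\le1$. The motion starts at $(\pm1,0)$. Its velocity is a nonnegative combination of $(0,-v)$ and four affine fields. These are

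$$\mathbf a=\big(1-u-Pv,\;P(1-u)-gv\big)\tag{8}$$

for $f=\mu=1$, the field $\mathbf a'=\mathbf a+2P(v,\,u-1)$ for $f=-\mu=1$, and their mirror images $\mathbf b$ and $\mathbf b'$ under $u\to-u$.

Consider two orbits of $\mathbf a$, both of which end at $(1,0)$. Arc I starts at $(-1,0)$ and describes the timed exposure. Along it, $v=2P(e^{-\lambda_-s}-e^{-\lambda_+s})/(\lambda_+-\lambda_-)$, which rises to $v_*$ and then falls. Arc II starts at $(0,P/g)$, the fixed point of $(\mathbf a+\mathbf b)/2$, which describes the antiparallel pair. It descends monotonically, because $dv/ds$ is a sum of two exponentials that vanishes initially with negative slope. Both arcs are realizable and so satisfy $|u|+v\le1$. In particular, $a_u>0$ wherever $v>0$. Let $\Omega$ be the closed convex hull of the arcs and their reflections in both axes. Its height is $\max\{P/g,v_*\}$, and Eq. (6) follows if the motion cannot leave $\Omega$.

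We use Nagumo's criterion.[11] A closed convex set is invariant under Lipschitz fields, and their nonnegative combinations, if each field has a nonpositive component along every outward normal $\mathbf n$. Because $v\ge0$ and $\Omega$ is symmetric, only the upper boundary, where $n_v\ge0$, is relevant. Because the fields are affine, only its extreme points need to be checked. The field $(0,-v)$ clearly satisfies the criterion. Since $(1,0)\in\Omega$, we have $n_u(1-u)\le n_vv$. Together with $v\le1-u$, this gives $n_uv\le n_v(1-u)$, so that $\mathbf n\cdot\mathbf a'\le\mathbf n\cdot\mathbf a$. The same holds for $\mathbf b'$ and $\mathbf b$. At $(\pm1,0)$ and $(0,P/g)$, each of $\mathbf a$ and $\mathbf b$ either vanishes or starts an arc in $\Omega$. By symmetry, it remains to consider an extreme point in the interior of arc I or II. There $\mathbf n$ is a positive multiple of $(-a_v,a_u)$, so $\mathbf n\cdot\mathbf a=0$, and $\mathbf n\cdot\mathbf b$ has the sign of

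$$\Phi=u\,a_v+(P-gv)\,a_u=(P-gv)(1-Pv)-Pu^2.\tag{9}$$

We must show that $\Phi\le0$ at every such point. This is immediate for $v\ge P/g$. For lower points, differentiation along an orbit of $\mathbf a$ gives

$$\frac{d\Phi}{ds}+2\Phi=c(v)\,\frac{dv}{ds},\qquad c(v)=1-P^2-\gamma+2\gamma Pv.\tag{10}$$

The function $c$ is nondecreasing, and $\Phi=0$ at the start of both arcs. Fix a height $0<v_0<P/g$. If $c(v_0)\ge0$, Eq. (10) shows that arc II descends to $v_0$ with $\Phi\le0$. If $c(v_0)<0$, arc I has $\Phi\le0$ as long as it is rising below $v_0$. It cannot turn over there, since $a_v=0$ would give $\Phi=(P-gv)a_u>0$, and so it reaches $v_0$ with $\Phi\le0$. In either case, $\Omega$ contains a point at height $v_0$ with $\Phi\le0$, together with its mirror image. Any point at that height with $\Phi>0$ lies strictly between these two and is not extreme. This proves Eq. (6).

Equation (10) also locates the change of optimal device. For $\gamma\le1-P^2$ we have $c\ge0$, so $\Phi\ge0$ on the rising part of arc I, and $v_*\le P/g$. For $\gamma\ge1$ we have $c(P/g)=(1-\gamma)(1-P^2/g)\le0$, so arc I reaches every height below $P/g$, and $v_*\ge P/g$.

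We can now compare these limits with the conventional photodiode, in which one contact competes with recombination at a constant rate $r\Gamma$.[5,6] Adding $r(-1-u,-v)$ to Eq. (8) and finding the fixed point gives

$$\frac C{P_0}=\frac{2Pr}{(1+r)(g+r)-P^2}\le\frac{2P}{1+g+2\sqrt{g-P^2}},\tag{11}$$

with equality at $r=\sqrt{g-P^2}$. For small $P$ and $\gamma$, this is half of the limit in Eq. (6). Representative values are given in Table I.

A large contrast does not by itself remove the magneto-optical background. With one terminal, a change in the absorbed power looks the same as a change in the collection probability. With two terminals, dichroism can still move the absorption toward one of them. Both problems are solved by the following structure. Two interleaved combs of period $\Lambda$ run along $y$ and occupy $z\le0$. The combs and their depletion regions must be periodic in $x$ and uniform in $y$, but they need not be alike. They are separated from an absorber at $z\ge d$ by a uniform spacer, in which electrons diffuse with coefficient $D$ and recombination length $L$. The pump lies below the gap of the spacer, as it does for the quantum well excitation in Ref. 1. From the currents $I_j^\pm$ into combs $j=1,2$ for the two helicities, we form the cross-ratio asymmetry familiar from nuclear polarimetry,[12]

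$$A=\frac{\sqrt X-1}{\sqrt X+1},\qquad X=\frac{I_1^+I_2^-}{I_1^-I_2^+}.\tag{12}$$

If transport in the region $z<d$ is independent of spin, then for any two patterns of absorption in $z\ge d$,

$$|A|\le\varepsilon=2\sum_{l=1}^\infty\theta(lq),\qquad\theta(k)=\frac{\kappa L\sinh(d/L)}{\sinh\kappa d},\tag{13}$$

where $q=2\pi/\Lambda$ and $\kappa=(k^2+L^{-2})^{1/2}$, provided that $\varepsilon<1$. The bound decreases as $qd\,e^{-qd}$. Nothing is assumed about the optics or about processes inside the absorber. Dichroism of the metal, Zeeman splitting of an exciton, and repeated reflections in side pumping are therefore all covered. A measured $|A|>\varepsilon$ is evidence of spin-dependent transport. Coplanar-grid radiation detectors exploit a similar decay of lateral harmonics, in the electrostatic potential, to remove the dependence on the point of absorption.[13]

To derive Eq. (13), let $N(x,z)$ be the density, integrated over $y$, of those electrons in the spacer that have touched $z=d$ more recently than $z=0$. It obeys $\nabla^2N=N/L^2$ with $N(x,0)=0$. The absorber enters only through the boundary value $N(x,d)\ge0$. The flux $J(x)=D\,\partial_zN(x,0)$ has the Fourier transform $\tilde J(k)=D\kappa\tilde N(k,d)/\sinh\kappa d$. Positivity gives $|\tilde N(k,d)|\le\tilde N(0,d)$, and hence $|\tilde J(k)|\le\theta(k)\tilde J(0)$.

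Let $h_j(x)$ be the probability that an electron at $(x,0)$ enters comb $j$ before it next reaches the absorber. Every collected electron makes a last crossing of the spacer, so $I_j=e\int Jh_j\,dx$. The function $h_j$ is periodic and, by hypothesis, the same for both helicities. It is also nonnegative, so none of its Fourier coefficients exceeds its mean $\bar h_j$ in magnitude. Consequently

$$I_j^\pm=e\,\tilde J^\pm(0)\,\bar h_j\,(1+\delta_j^\pm),\qquad|\delta_j^\pm|\le\varepsilon.$$

The unknown factors $\tilde J^\pm(0)$ and $\bar h_j$ cancel in $X$. Thus $\sqrt X$ lies between $(1-\varepsilon)/(1+\varepsilon)$ and its reciprocal, which is Eq. (13).

The spacer erases the position of the electron over a distance $\Lambda/2\pi$, but it erases the spin only over the length $L_s=(L^{-2}+1/D\tau_s)^{-1/2}$. The true signal can therefore survive. To calculate it, we take equal stripes covering the plane $z=0$, magnetized along the pumping axis with alternating sign $m(x)=\pm1$. Their extraction velocities for the two spins are $S(1\pm Pm)$. The absorber is thin, uniformly illuminated, and backed by a reflecting barrier. We now score an electron $m$ if it is collected and zero if it is lost, and write $u\pm v$ for the expected score of the two spins. These functions satisfy $\nabla^2u=u/L^2$ and $\nabla^2v=v/L_s^2$. At $z=0$ they obey $D\,\partial_z(u\pm v)=S(1\pm Pm)(u\pm v-m)$. Solving for the dependence on $z$ leaves

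$$(W+S)u=Sm(1-Pv),\qquad(W_s+S)v=SP(1-mu)\tag{14}$$

on that plane. Here $W$ multiplies each Fourier component by $D\kappa\tanh\kappa d$, and $W_s$ is the same operator with $L$ replaced by $L_s$.

A shift by $\Lambda/2$ combined with spin reversal exchanges the combs. It follows that $u$ has only odd harmonics and $v$ only even ones, and that $I_1^\pm=I_2^\mp$. Counting comb 1, we obtain $C=P_0\bar v/\cosh(d/L_s)$, where the bar denotes an average over the plane $z=0$. The asymmetry $A$ equals $C$ divided by the total collection probability, so $A\ge C$. Eliminating $u$ and putting $\psi=1-Pv$ gives

$$(W_s+S-SP^2B)\,\psi=w+S-SP^2,$$

where $B=Sm(W+S)^{-1}m$ and $w=(D/L_s)\tanh(d/L_s)$. Multiplication by $m$ preserves the norm and turns even harmonics into odd ones. On even harmonics, the self-adjoint operator $B$ therefore satisfies $0\le B\le\beta$, with $\beta=S/(S+Dq\tanh qd)$. Inversion reverses the order of positive operators, so $\bar\psi$ lies between the values obtained by replacing $B$ with $0$ and with $\beta$. The result is

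$$\frac{S(1-\beta)}{S+w-SP^2\beta}\;\le\;\frac{C\cosh(d/L_s)}{P_0P}\;\le\;\frac S{S+w}.\tag{15}$$

As $\Lambda\to0$ and $L_s\to\infty$ at fixed $d$ and $S$, the contrast tends to $P_0P$ and $\varepsilon$ tends to zero. The same structure thus approaches the tunneling limit and eliminates the background.

As an illustration, take $P=0.4$, $d=3\Lambda$, $L_s=2d$, and $S=2D/d$. For $\Lambda=0.2\ \mu$m, this requires $L_s=1.2\ \mu$m. Equation (15) gives $0.29P_0\le C\le0.32P_0$. This exceeds the value $0.21P_0$ that Eq. (11) allows for a conventional diode with no spin relaxation at all. Since $L\ge L_s$, Eq. (13) gives $\varepsilon<6\times10^{-7}$, even if the two helicities are absorbed in entirely different places. By comparison, the background from the film in Ref. 1 was about 2% at 5 T.

These numbers are predictions of a model, and several qualifications apply. Equations (13) and (15) require a mean free path well below $\Lambda/2\pi$, an accurately periodic pattern, and illumination far from its edges. A magnetic field normal to the layers replaces $k$ by $k(D_\parallel/D_z)^{1/2}$ in Eq. (13), which weakens the suppression. A saturating field also aligns the combs, but one comb may then be made nonmagnetic without affecting that bound. Light absorbed in the metal or the spacer is not covered. If it supplies up to a small fraction $\zeta$ of each current, it can add about $\zeta/2$ to $|A|$, and this may well set the practical floor. Equations (1), (5), and (6) do not apply when the orbital motion or recombination itself depends on spin. Nor do our results determine what fraction of the signals in Ref. 1 was due to spin transport, since those diodes had only one collecting terminal.

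In conclusion, we have obtained three results on optically pumped transport into ferromagnetic contacts. First, the contrast in any geometry has an exact limit set by the polarization and transparency of the contacts, and a contrast above $P_0P$ places a lower bound on the transparency. Second, for tunnel contacts with spin relaxation, the optimum is always reached either by an antiparallel pair or by a timed exposure to one contact. Finally, a diffusive spacer under two interleaved contacts makes the magneto-optical contribution to a cross ratio exponentially small while retaining a nearly optimal spin signal. This provides a test for spin transport that requires no model of the optical absorption.

**References**

[1] A. F. Isakovic, D. M. Carr, J. Strand, B. D. Schultz, C. J. Palmstrøm, and P. A. Crowell, Phys. Rev. B **64**, 161304(R) (2001).

[2] A. F. Isakovic *et al.*, J. Appl. Phys. **91**, 7261 (2002).

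[3] P. Renucci *et al.*, Phys. Rev. B **82**, 195317 (2010).

[4] F. Cadiz *et al.*, Phys. Rev. Materials **4**, 124603 (2020).

[5] V. I. Safarov *et al.*, Phys. Rev. Lett. **128**, 057701 (2022).

[6] I. V. Rozhansky *et al.*, arXiv:2304.08195 (2023).

[7] H. Dery, Ł. Cywiński, and L. J. Sham, J. Appl. Phys. **100**, 063713 (2006).

[8] C. Donolato, Appl. Phys. Lett. **46**, 270 (1985).

[9] T. Kailath, IEEE Trans. Commun. Technol. **15**, 52 (1967).

[10] R. Hanson *et al.*, Phys. Rev. Lett. **94**, 196802 (2005).

[11] F. Blanchini, Automatica **35**, 1747 (1999).

[12] G. G. Ohlsen and P. W. Keaton, Jr., Nucl. Instrum. Methods **109**, 41 (1973).

[13] P. N. Luke, Appl. Phys. Lett. **65**, 2884 (1994).

Table I: The contrast $C/P_0$ for tunnel contacts with $P=0.4$, evaluated from Eqs. (6) and (11) for three values of $\gamma=1/\Gamma\tau_s$. The bold entry in each column is the limit for all devices in the class considered.

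| Device | $\gamma=0$ | $\gamma=0.5$ | $\gamma=3$ |
|---|---|---|---|
| One contact, optimal recombination rate | 0.209 | 0.166 | 0.090 |
| One contact, optimal exposure time | 0.303 | 0.241 | **0.127** |
| Antiparallel pair on a common well | **0.400** | **0.267** | 0.100 |
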